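\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\De}{\operatorname{De}}
\newcommand{\adj}{\operatorname{adj}}

\title{Cumulant Varieties of Linear Non-Gaussian Graphical Models:\\ Gr\"obner Bases in All Orders}
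\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the polynomial relations among the cumulants of a linear structural equation model with independent errors. Am\'endola, Drton, Grosdos, Homs and Robeva proved that, for a polytree, the relations in orders two and three are generated by linear forms and $2$-minors of trek-matrices. We show that these polynomials form a Gr\"obner basis with squarefree initial ideal. This holds in all orders, for any set of hidden variables, and for every directed graph in which each cycle has at least three sources. The coordinate rings are therefore normal, Cohen--Macaulay and Koszul. The class of graphs is optimal: for any other fully observed directed graph, quadrics and binomials do not even cut out the variety of second and third moments. For arbitrary acyclic graphs we prove a conjecture of Gigliotti and Robeva that describes the ideal as a saturation, and we show that minors do not generate it in general.
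\end{abstract}

\section{Introduction}

In a linear structural equation model, each variable depends linearly on its parents in a directed graph, up to an independent error. If the graph is acyclic and the errors are not Gaussian, the graph can be recovered from the distribution \cite{SHHK}, and polynomial relations among moments are one of the tools for doing so \cite{WD}. For covariances, Sullivant \cite{Sul} showed that the ideal of relations of a polytree is generated in degree at most two and defines a normal, Cohen--Macaulay ring. Misra and Sullivant \cite{MS} observed that this ideal is toric whenever simple treks are unique, and they posed the problem of classifying the toric Gaussian models.

Am\'endola, Drton, Grosdos, Homs and Robeva \cite{ADGHR} added third moments. Their main theorem \cite[Theorem 4.10]{ADGHR} states that the ideal of a polytree is generated by linear forms and $2$-minors of trek-matrices. They extend it to hidden variables that lie upstream of the observed ones. They also show that Sullivant's proof of normality does not carry over to third moments. Later, Gigliotti and Robeva \cite{GR} found rank conditions that define the second and third moment model of any directed acyclic graph (DAG) as a set, and they made a conjecture about its ideal. Here we strengthen the theorem of \cite{ADGHR} to a Gr\"obner basis in all orders, and we determine exactly which graphs it holds for.

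We first fix the model. Let $G=(V,E)$ be a directed graph without loops, and let $\Lambda=(\lambda_{uv})$ be a matrix supported on $E$ such that $I-\Lambda$ is invertible. Consider the random vector $X$ defined by $X=\Lambda^TX+\varepsilon$, where the errors $\varepsilon_u$ are independent and have cumulants $\omega_u^{(k)}$. Write $b_u=(b_{ui})_{i\in V}$ for the $u$-th row of $B=(I-\Lambda)^{-1}$, so that $X=\sum_u\varepsilon_ub_u$. For a DAG, $b_{ui}$ is the sum over all directed paths from $u$ to $i$ of the products of their edge parameters.

For a multiset $\alpha$ of vertices, let $\kappa_\alpha$ be the joint cumulant of $(X_i)_{i\in\alpha}$, and put $b_u^\alpha=\prod_{i\in\alpha}b_{ui}$. Cumulants are multilinear and additive over independent summands, so
\begin{equation}\label{eq:param}
\kappa_\alpha=\sum_{u\in V}\omega_u^{(|\alpha|)}\,b_u^\alpha .
\end{equation}
This is the multi-trek rule of \cite{RS}. In orders two and three, cumulants are central moments, and we also write $s_{ij}$ and $t_{ijk}$ for them, with $S=(s_{ij})$.

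\begin{example}\label{ex:edge}
For the graph $1\to2$, the second row of
\[
\begin{pmatrix}
s_{11}&t_{111}&t_{112}&\kappa_{1111}&\kappa_{1112}&\kappa_{1122}\\
s_{12}&t_{112}&t_{122}&\kappa_{1112}&\kappa_{1122}&\kappa_{1222}
\end{pmatrix}
\]
is $\lambda_{12}$ times the first, so the $2$-minors vanish. If the two vertices are given a common parent, each entry becomes a sum of two terms. We will see in Section~\ref{sec:converse} that no quadratic relation among the entries survives.
\end{example}

\begin{definition}
Let $K$ be a finite nonempty set of integers $\ge2$, and let $\CC[\kappa]$ be the polynomial ring in the $\kappa_\alpha$ with $|\alpha|\in K$. The \emph{cumulant ideal} $\I^K(G)$ is the kernel of the map $\phi_G\colon\CC[\kappa]\to\CC(\lambda)[\omega]$ given by \eqref{eq:param}. Its zero set is the \emph{cumulant variety} $\V^K(G)$.
\end{definition}

The cumulant vectors $(\omega^{(k)})_{k\in K}$ of real distributions fill a set with nonempty interior. Hence $\I^K(G)$ is the vanishing ideal of the statistical model. For $K=\{2,3\}$ it is the ideal $\I^{\le3}(G)$ of \cite{ADGHR}.

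By a \emph{cycle} of $G$ we mean a subgraph that is a cycle when directions are ignored; two opposite edges count as a cycle. A \emph{source} of a cycle is a vertex that is the tail of both of its edges in the cycle. A directed cycle has no sources, and a polytree has no cycles. Our main result is the following dichotomy.

\begin{theorem}\label{th:main}
Let $G$ be a directed graph.
\begin{enumerate}
\item[(a)] Suppose that every cycle of $G$ has at least three sources. Then, for every $K$, the variables in $\I^K(G)$ and the $2$-minors of the trek-matrices form a Gr\"obner basis of $\I^K(G)$ with squarefree initial ideal. The ring $\CC[\kappa]/\I^K(G)$ is normal, Cohen--Macaulay and Koszul.
\item[(b)] Suppose that some cycle has at most two sources, and that $K$ contains $2$ and some $k\ge3$. Then the binomials and the polynomials of degree at most two in $\I^K(G)$ do not cut out $\V^K(G)$, even among real points with positive definite $S$.
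\end{enumerate}
\end{theorem}

To our knowledge, part (a) is new already for polytrees and $K=\{2,3\}$.

The paper is organized as follows. Sections~\ref{sec:param} and~\ref{sec:matrices} set up the monomial parametrization and the trek-matrices. Section~\ref{sec:GB} proves part (a) (Theorem~\ref{th:GB}), and Section~\ref{sec:converse} proves part (b) (Theorem~\ref{th:converse}). Section~\ref{sec:latent} removes the upstream hypothesis on hidden variables and classifies the latent DAG models that are toric in all orders (Theorem~\ref{th:latent}). Section~\ref{sec:polytopes} describes and triangulates the cumulant polytopes (Theorem~\ref{th:polytope}). Section~\ref{sec:general} treats arbitrary DAGs. There we prove the conjecture of \cite{GR} (Theorem~\ref{th:sat}). We do not find generators for arbitrary DAGs, but we show that this problem contains that of finding the ideals of all secant varieties of Veronese varieties (Proposition~\ref{prop:secant}).

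\section{Monomial Parametrization}\label{sec:param}

The vertices of a DAG are labeled $1,\dots,n$ in a topological order. We write $\pa(v)$ and $\ch(v)$ for the parents and children of $v$. The sets $\An(v)$ of ancestors and $\De(v)$ of descendants both include $v$. For a multiset $\alpha$ we put $\An(\alpha)=\bigcap_{i\in\alpha}\An(i)$. A \emph{simple trek} between $i$ and $j$ is a pair of directed paths, ending in $i$ and in $j$, that start at the same vertex and share no other vertex.

\begin{definition}
A directed graph is \emph{trek-unique} if it is acyclic and any two distinct vertices are joined by at most one simple trek.
\end{definition}

Polytrees are trek-unique. So is the DAG obtained from any simple undirected graph by replacing each edge with a new common parent of its two ends \cite{MS}.

\begin{lemma}\label{lem:unique}
A directed graph is trek-unique if and only if each of its cycles has at least three sources. In this case:
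\begin{enumerate}
\item[(a)] there is at most one directed path from any vertex to any other;
\item[(b)] if $\An(\alpha)\ne\emptyset$, there is a unique vertex $\tp\alpha$ with $\An(\alpha)=\An(\tp\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle without sources is directed. A cycle with one source gives two simple treks between its source and its sink. A cycle with two sources gives two simple treks between its two sinks.

Conversely, let all cycles have at least three sources. Then the graph is acyclic. Two directed paths with the same ends would contain a cycle with one source, so (a) holds. Suppose that $i$ and $j$ are joined by two simple treks, starting at $u$ and at $w$. By (a), $u\neq w$. Neither is an ancestor of the other, since otherwise both paths of one trek would pass through the start of the other. Let $i'$ and $j'$ be the first vertices in $\De(w)$ on the paths from $u$ to $i$ and to $j$. They differ from $u$ and $w$, and by (a) they lie on the paths from $w$ to $i$ and to $j$, respectively. The four paths from $u,w$ to $i',j'$ form a cycle with two sources, a contradiction.

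For (b), let $u$ be a common ancestor of $i\ne j$. The last common vertex $t$ of the paths from $u$ to $i$ and to $j$ is the start of a simple trek, so it does not depend on $u$. Hence $\An(i)\cap\An(j)=\An(t)$. The general case follows by induction on $|\alpha|$.
\end{proof}

Until the end of Section~\ref{sec:GB}, $G$ is trek-unique. By Lemma~\ref{lem:unique}(a), $\De(v)$ is the disjoint union of $\{v\}$ and the sets $\De(c)$ for $c\in\ch(v)$. We call these sets $\De(c)$ the \emph{branches} at $v$. By Lemma~\ref{lem:unique}(b),
\begin{equation}\label{eq:top}
\tp\alpha=v\iff\alpha\subseteq\De(v)\text{ and $\alpha$ is not contained in a branch at $v$.}
\end{equation}
The next statement is the simple trek rule of \cite{Sul,ADGHR} in our setting.

\begin{proposition}\label{prop:monomial}
Put $a_v^{(k)}=\sum_u\omega_u^{(k)}b_{uv}^k$. The $a_v^{(k)}$ and the $\lambda_{uv}$ are algebraically independent. If $\An(\alpha)=\emptyset$, then $\phi_G(\kappa_\alpha)=0$. If $\tp\alpha=v$, then $\phi_G(\kappa_\alpha)=a_v^{(|\alpha|)}b_v^\alpha$, which is a monomial in $a$ and $\lambda$.
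\end{proposition}

\begin{proof}
The passage from $\omega^{(k)}$ to $a^{(k)}$ is unitriangular. Only the $u\in\An(\alpha)$ contribute to \eqref{eq:param}. If $\tp\alpha=v$, these are the ancestors of $v$, and $b_{ui}=b_{uv}b_{vi}$ for all $i\in\alpha$ because paths are unique. For the same reason each $b_{vi}$ is a monomial.
\end{proof}

We call $\kappa_\alpha$ a \emph{vanishing variable} if $\An(\alpha)=\emptyset$.

\section{Trek-Matrices of Arbitrary Order}\label{sec:matrices}

We use additive notation for multisets. For $K=\{2,3\}$ and polytrees, the following is \cite[Definition 3.2]{ADGHR}.

\begin{definition}
Let $i\neq j$ have a common ancestor. The \emph{trek-matrix} $A_{i,j}$ has two rows. It has a column $(\kappa_{\gamma+i},\kappa_{\gamma+j})^T$ for each multiset $\gamma$ with $|\gamma|+1\in K$ such that $\tp(\gamma+i)$ and $\tp(\gamma+j)$ exist and are equal.
\end{definition}

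The matrix in Example~\ref{ex:edge} is $A_{1,2}$ for $K=\{2,3,4\}$.

\begin{lemma}
The $2$-minors of $A_{i,j}$ lie in $\I^K(G)$.
\end{lemma}

\begin{proof}
Let $t=\tp(i+j)$, let $\gamma$ index a column, and let $v=\tp(\gamma+i)=\tp(\gamma+j)$. Then $v\in\An(t)$. So $\phi_G$ maps the column to $a_v^{(|\gamma|+1)}b_v^\gamma b_{vt}\,(b_{ti},b_{tj})^T$, and all these vectors are parallel.
\end{proof}

Given $i\in\alpha$ and $j\in\beta$ with $i\ne j$, the \emph{exchange} of $i$ and $j$ replaces $\alpha,\beta$ by $\alpha'=\alpha-i+j$ and $\beta'=\beta-j+i$. It is \emph{admissible} if $\tp\alpha'=\tp\alpha$ and $\tp\beta'=\tp\beta$. In that case
\begin{equation}\label{eq:exchange}
\kappa_\alpha\kappa_\beta-\kappa_{\alpha'}\kappa_{\beta'}
\end{equation}
is the minor of $A_{i,j}$ on the columns $\alpha-i$ and $\beta-j$.

\section{Gr\"obner Bases for Trek-Unique Graphs}\label{sec:GB}

We construct a normal form for monomials and show that admissible exchanges lead to it. The normal form combines two known ideas. One is the noncrossing decomposition of flows in a framed graph, due to Danilov, Karzanov and Koshevoy \cite{DKK}. The other is Sturmfels' sorting of monomials in algebras of Veronese type \cite[Chapter 14]{Stu}. The new point is a framing for which uncrossing can always be carried out without changing tops.

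Fix a vertex $v$. Put $\pi_v(v)=(0,v)$, and put $\pi_v(i)=(c,i)$ if $i$ lies in the branch $\De(c)$. We order $\ZZ^2$ lexicographically and write $i<_vj$ if $\pi_v(i)<\pi_v(j)$. This is a linear order on $\De(v)$ in which every branch is an interval.

The \emph{entrances} of $v$ are the edges into $v$ together with formal symbols $(v,k,r)$, where $k\in K$ and $1\le r\le k$. These symbols are called \emph{ports}. We list the entrances of $v$ in the following order:
\begin{enumerate}
\item[(i)] the ports $(v,k,1)$, by increasing $k$;
\item[(ii)] the edges into $v$, followed by the ports $(v,k,r)$ with $1<r<k$ in lexicographic order;
\item[(iii)] the ports $(v,k,k)$, by increasing $k$.
\end{enumerate}
Let $\rho(e)$ be the position of the entrance $e$ in this list. Note that $\rho(v,k,r)$ increases with $r$.

If $\tp\alpha=v$ and $|\alpha|=k$, we write $\alpha=(i_1,\dots,i_k)$ with $i_1\le_v\dots\le_vi_k$. The $r$-th \emph{leg} of $\kappa_\alpha$ is the directed path from $v$ to $i_r$. It enters $v$ through the port $(v,k,r)$, and it enters each later vertex through an edge. The legs of a monomial are the legs of all its factors, counted with multiplicity. Two legs \emph{cross at} a vertex $x$ if they enter $x$ through $e$ and $e'$ and end in $i$ and $j$, respectively, where
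\[
\rho(e)<\rho(e')\quad\text{and}\quad i>_xj .
\]
Two legs of the same variable never cross. Indeed, by uniqueness of paths they can use different entrances only at the top, and there they are in order.

\begin{definition}
A monomial in the nonvanishing variables is \emph{sorted} if
\begin{enumerate}
\item[(S1)] no two of its legs cross, and
\item[(S2)] for any two factors with the same top $v$ and the same order, indexed by $(i_1,\dots,i_k)$ and $(j_1,\dots,j_k)$, either $i_r\le_vj_r$ for all $r$ or $j_r\le_vi_r$ for all $r$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:star}
Let $G$ be the star with edges from $1$ to $2,3,4,5$, and let $K=\{2,3\}$. The entrances of vertex $1$ are $(1,2,1)$, $(1,3,1)$, $(1,3,2)$, $(1,2,2)$, $(1,3,3)$, in this order. The legs of $s_{24}s_{35}t_{344}$ end in $2,3,3,4,4,4,5$. Dealing out these ends to the five ports gives the blocks $23\,|\,3\,|\,4\,|\,44\,|\,5$. So the sorted monomial with the same image is $s_{24}s_{34}t_{345}$.
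\end{example}

\begin{lemma}\label{lem:injective}
Distinct sorted monomials have distinct images under $\phi_G$.
\end{lemma}

\begin{proof}
Let a sorted monomial have image $\prod(a_v^{(k)})^{z_{v,k}}\prod\lambda_{uv}^{y_{uv}}$. Then $z_{v,k}$ legs use each port $(v,k,r)$, and $y_{uv}$ legs use the edge $u\to v$. So the number of legs through $v$ is
\begin{equation}\label{eq:Nv}
N_v=\sum_{k\in K}kz_{v,k}+\sum_{u\in\pa(v)}y_{uv}.
\end{equation}
Let $M_v$ be the multiset of ends of the legs through $v$. For an entrance $e$, let $M_e$ be the multiset of ends of the legs that use $e$. We recover these multisets from $(z,y)$ for $v=n,n-1,\dots,1$.

The multiset $M_v$ consists of the $M_{v\to c}$ for $c\in\ch(v)$, which are already known, and of $N_v-\sum_cy_{vc}$ copies of $v$. List $M_v$ increasingly with respect to $<_v$. By (S1), the multisets $M_e$ for the entrances $e$ of $v$ are consecutive blocks of this list, in the order given by $\rho$. Their sizes are known, so they are determined.

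By (S2), the factors with top $v$ and order $k$ form a chain in the componentwise order. So the $r$-th entry of the $m$-th of them is the $m$-th smallest element of $M_{(v,k,r)}$.
\end{proof}

Next we define the term order. For a nonvanishing variable $\kappa_\alpha$ and a vertex $x$, let
\[
h_x(\kappa_\alpha)=\sum\rho(e)\,\pi_x(i)\in\ZZ^2 .
\]
The sum is over the legs of $\kappa_\alpha$ through $x$, where $e$ is the entrance of the leg at $x$ and $i$ is its end. If $\alpha=(i_1,\dots,i_k)$ has top $v$, let $p_v(i)\in\{0,\dots,n-1\}$ be the number of vertices below $i$ in the order $<_v$, and put
\[
q(\alpha)=\sum_{r=1}^kn^{k-r}p_v(i_r),\qquad
W(\kappa_\alpha)=\big(h_n(\kappa_\alpha),\dots,h_1(\kappa_\alpha),\,q(\alpha)^2\big)\in\ZZ^{2n+1}.
\]
Give the vanishing variables weight zero, and extend $W$ and the $h_x$ additively to monomials. We compare weights lexicographically. Define $\mu\succ\mu'$ if $\deg\mu>\deg\mu'$, or if the degrees agree and $W(\mu)<W(\mu')$. Remaining ties are broken by a fixed term order. Then $\succ$ is a term order.

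\begin{lemma}\label{lem:improve}
If a product $\kappa_\alpha\kappa_\beta$ of nonvanishing variables is not sorted, then some admissible exchange gives $W(\kappa_{\alpha'}\kappa_{\beta'})>W(\kappa_\alpha\kappa_\beta)$.
\end{lemma}

\begin{proof}
Write $\alpha=(i_1,\dots,i_k)$ and $\beta=(j_1,\dots,j_l)$.

\smallskip
\underline{Case 1:} Two legs cross at a vertex $v$. They belong to different factors. Say that the leg of $\kappa_\alpha$ enters $v$ through $e$ and ends in $i$, and the leg of $\kappa_\beta$ enters through $e'$ and ends in $j$, where $\rho(e)<\rho(e')$ and $i>_vj$.

\smallskip
\underline{Case 1.1:} The exchange of $i$ and $j$ is admissible. The new legs arise in two steps. First we swap the parts of the two legs that come after $v$. This does not change $h_x$ for $x>v$, because such an $x$ can only lie on the swapped parts, and these keep their edges and their ends. It increases $h_v$ by
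\[
\big(\rho(e')-\rho(e)\big)\big(\pi_v(i)-\pi_v(j)\big)>0 .
\]
Second, we permute the ports within each factor so that the ends are in order. At a top $u$ this changes only $h_u$. It does not decrease $h_u$, since each transposition that removes an inversion adds a positive term of the form just displayed. Both tops are ancestors of $v$, so $u\le v$. Hence $W$ increases.

\smallskip
\underline{Case 1.2:} The exchange of $i$ and $j$ is not admissible. If $\tp\alpha\ne v$, then $i$ and $j$ lie in the same branch at $\tp\alpha$, so $\tp\alpha'=\tp\alpha$ by \eqref{eq:top}. The same holds for $\beta$.

Suppose that the top of $\alpha$ changes. Then $\tp\alpha=v$, and $\alpha-i+j$ lies in a branch $D$ at $v$ with $i\notin D$. As $D$ is an interval and $i>_vj$, the vertex $i$ lies above $D$. Thus $e=(v,k,k)$. The inequality $\rho(e')>\rho(e)$ now forces $\tp\beta=v$, $e'=(v,l,l)$ and $l>k$. So the crossing is between the last legs. Since $\beta\not\subseteq D$, we have
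\begin{equation}\label{eq:A}
i_1,\dots,i_{k-1},\,j_l\in D,\qquad j_1<_vD<_vi_k .
\end{equation}
Suppose instead that the top of $\beta$ changes. Then $\tp\beta=v$, and $\beta-j+i$ lies in a branch $D$ with $j<_vD$. Thus $e'=(v,l,1)$, which forces $\tp\alpha=v$, $e=(v,k,1)$ and $k<l$. So the crossing is between the first legs, and
\begin{equation}\label{eq:B}
i_1,\,j_2,\dots,j_l\in D,\qquad j_1<_vD<_vi_k .
\end{equation}

In both situations $k<l$, $i_1>_vj_1$ and $i_k>_vj_l$. Hence the two first legs cross at $v$, and so do the two last legs. If one of these two crossings falls under Case 1.1, we are done. Otherwise \eqref{eq:A} and \eqref{eq:B} both hold, with the same branch $D\ni i_1$. We then exchange $i_k$ and $j_1$, which gives
\[
\alpha'=(j_1,i_1,\dots,i_{k-1}),\qquad\beta'=(j_2,\dots,j_l,i_k).
\]
Each of these has an entry in $D$ and an entry outside $D$, so the exchange is admissible. The legs are the same paths as before, and only their ports change. So $h_x$ is unchanged for $x\ne v$. Let $c_-<c<c_+$ be the first coordinates of $\pi_v$ at $j_1$, on $D$, and at $i_k$. The first coordinate of $h_v$ increases by
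\[
(c_+-c)\big(\rho(v,l,l)-\rho(v,k,k)\big)+(c-c_-)\big(\rho(v,l,1)-\rho(v,k,1)\big)>0 .
\]

\smallskip
\underline{Case 2:} (S1) holds and (S2) fails. Then $k=l$, and $\alpha$ and $\beta$ have the same top $v$. By (S1), $i_r\le_vj_{r+1}$ and $j_r\le_vi_{r+1}$ for all $r<k$. Let $r$ be the first index with $i_r\ne j_r$, and assume by symmetry that $i_r<_vj_r$. Then $q(\alpha)<q(\beta)$, and there is $s>r$ with $i_s>_vj_s$. Exchange $i_s$ and $j_s$. Both lists stay in order.

If $s<k$, the first and last entries of both lists are unchanged. If $s=k$, the new lists run from $i_1\le_vj_1$ to $j_k$ and from $j_1$ to $i_k>_vj_k$. Branches are intervals, and none contains both $j_1$ and $j_k$. So in both cases the exchange is admissible.

The legs and their ports are the same as before, so all $h_x$ are unchanged. Finally, $q(\alpha')=q(\alpha)-d$ and $q(\beta')=q(\beta)+d$ for some $d>0$. Hence $q(\alpha')^2+q(\beta')^2>q(\alpha)^2+q(\beta)^2$.
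\end{proof}

\begin{theorem}\label{th:GB}
Let $G$ be trek-unique. The vanishing variables and the $2$-minors of the trek-matrices form a Gr\"obner basis of $\I^K(G)$ with respect to $\succ$. The initial ideal is squarefree, and the standard monomials are the sorted monomials. The ring $\CC[\kappa]/\I^K(G)$ is normal, Cohen--Macaulay and Koszul.
\end{theorem}

\begin{proof}
Let $J$ be generated by the vanishing variables and the unsorted products of two nonvanishing variables. Conditions (S1) and (S2) involve two factors at a time, so the monomials outside $J$ are exactly the sorted ones. By Lemma~\ref{lem:improve}, each quadratic generator of $J$ is the leading term of a minor \eqref{eq:exchange}. Thus $J\subseteq\operatorname{in}_\succ\I^K(G)$, and every standard monomial is sorted.

The standard monomials form a basis of $\CC[\kappa]/\I^K(G)$. The sorted monomials are linearly independent in this ring, by Proposition~\ref{prop:monomial} and Lemma~\ref{lem:injective}. So the two sets agree, and $J=\operatorname{in}_\succ\I^K(G)$. The square of a nonvanishing variable is sorted, so $J$ is squarefree.

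A homogeneous toric ideal with a squarefree initial ideal defines a normal ring \cite[Proposition 13.15]{Stu}. Normal affine semigroup rings are Cohen--Macaulay \cite{Hoc}. Algebras defined by a quadratic Gr\"obner basis are Koszul \cite{Fro}.
\end{proof}

\section{Cycles with Few Sources}\label{sec:converse}

We now show that Theorem~\ref{th:GB} cannot be extended to any other graph. Directed cycles are allowed in this section, and monomials count as binomials.

\begin{theorem}\label{th:converse}
Suppose that $G$ has a cycle with at most two sources, and that $K$ contains $2$ and some $k\ge3$. Then there is a real point $Z\notin\V^K(G)$, with $S=I$, at which all binomials and all polynomials of degree at most two in $\I^K(G)$ vanish.
\end{theorem}

Let $C$ be the vertex set of the cycle, and let $H$ be the graph on $V$ that has only the edges of the cycle. Setting the other edge parameters to zero shows that $\I^K(G)\subseteq\I^K(H)$. In the next lemma, $b_u$ and $\De$ refer to $H$. We write $\ee_m$ for the unit vectors of $\CC^V$, and $\CC^U$ for the span of those with $m\in U$.

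Let $\Xi\subseteq\CC^V\times\CC^V$ be the Zariski closure of the set of all pairs $(xb_u,yb_w)$, where $u\ne w$, $x,y\in\CC$, and $\Lambda$ varies. We regard a symmetric tensor of order $l\in K$ as a point whose coordinates of the other orders are zero. By \eqref{eq:param},
\begin{equation}\label{eq:join}
x\,\xi^{\otimes l}+y\,\eta^{\otimes l'}\in\V^K(H)\qquad\text{for all }(\xi,\eta)\in\Xi,\ \ l,l'\in K,\ \ x,y\in\CC .
\end{equation}

\begin{lemma}\label{lem:pairs}
There are distinct $i,j\in C$ with the following properties, where $L=\CC^{\{i,j\}}$ and $\alpha$ consists of one copy of $i$ and $k-1$ copies of $j$.
\begin{enumerate}
\item[(a)] $\Xi$ contains $L\times L$, and it contains $L\times\{\ee_m\}$ for every $m\in V$.
\item[(b)] $\phi_H(\kappa_\alpha)\neq0$, and no $\phi_H(\kappa_\beta)$ with $\beta\ne\alpha$ is a nonzero $\CC(\lambda)$-multiple of it.
\end{enumerate}
\end{lemma}

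\begin{proof}
If $\phi_H(\kappa_\beta)$ is a nonzero multiple of $\phi_H(\kappa_\alpha)$, then $|\beta|=k$. Comparing the coefficients of $\omega_u^{(k)}$ and $\omega_w^{(k)}$ gives
\begin{equation}\label{eq:prop}
\xi^\alpha\eta^\beta=\xi^\beta\eta^\alpha\qquad\text{for all }(\xi,\eta)\in\Xi .
\end{equation}

\underline{Case 1:} The cycle has one or two sources. We find $u\neq w$ and $i\ne j$ such that
\[
\De(u)\cup\De(w)=C,\qquad\De(u)\cap\De(w)=\{i,j\},\qquad\CC^{\De(u)}\times\CC^{\De(w)}\subseteq\Xi .
\]
If there are two sources, call them $u,w$, and call the sinks $i,j$. Then $b_u$ and $b_w$ depend on disjoint sets of edges, each of which is a tree. So their entries on $\De(u)\setminus\{u\}$ and $\De(w)\setminus\{w\}$ can be given arbitrary nonzero values.

If there is one source $u$, let $j$ be the sink, and let $w=i$ be a parent of $j$ in $H$ other than $u$. Then $b_w=\ee_i+\lambda_{ij}\ee_j$. Every vertex of $C\setminus\{u\}$ has exactly one incoming edge other than $i\to j$. Fix $\lambda_{ij}$ and choose the parameters of these edges in topological order. In this way the entries of $b_u$ on $C\setminus\{u\}$ can be given arbitrary nonzero values.

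Since $\Xi$ is symmetric, this proves (a) for $m\in C$. For $m\notin C$, use the pairs $(xb_u,b_m)$ with $b_m=\ee_m$. For (b), note that $\phi_H(\kappa_\alpha)$ involves both $\omega_u^{(k)}$ and $\omega_w^{(k)}$. So a proportional $\phi_H(\kappa_\beta)$ has $\beta\subseteq\{i,j\}$, and \eqref{eq:prop} on $L\times L$ gives $\beta=\alpha$.

\smallskip
\underline{Case 2:} The cycle is directed. Let $c$ be the product of its edge parameters. For $m,x\in C$, the entry $b_{mx}$ is the monomial of the shortest path from $m$ to $x$, divided by $1-c$. Hence, for an edge $m\to m'$, the vector $\lambda_{mm'}b_{m'}$ is $b_m$ with its $m$-th entry multiplied by $c$. The edges other than the one into $m$ make $b_m$ a generic vector of $\CC^C$ up to scaling, and the remaining edge makes $c$ generic. So $\Xi$ contains all pairs of vectors in $\CC^C$ that differ in at most one coordinate.

Take any distinct $i,j\in C$. Two generic vectors in $L$ agree at $j$ after scaling, so $L\times L\subseteq\Xi$. For $\xi\in L$ and $m\in C$ we have $(\xi,\epsilon\xi+\ee_m)\in\Xi$ for all $\epsilon\ne0$, and hence also for $\epsilon=0$. Vertices $m\notin C$ are treated as in Case 1. For (b), a proportional $\phi_H(\kappa_\beta)$ has $\beta\subseteq C$. Apply \eqref{eq:prop} to $\xi=\sum_{x\in C}\ee_x$ and $\eta=\xi+\ee_m$. It shows that each $m\in C$ has the same multiplicity in $\alpha$ and in $\beta$.
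\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Let $Z^0=\sum_{m\in V}\sum_{l\in K}\ee_m^{\otimes l}$. This is the point of $\V^K(H)$ with $\Lambda=0$ and all $\omega_m^{(l)}=1$. Let $\Delta$ be the point with $\kappa_\alpha=2$ and all other coordinates zero, and put $Z=Z^0+\Delta$.

\emph{Polynomials of degree at most two.} The ideal $\I^K(H)$ is homogeneous, so it suffices to consider linear and quadratic forms in it. The tensor $\Delta$ is a linear combination of powers $\xi^{\otimes k}$ with $\xi\in L$. By \eqref{eq:join}, the linear forms vanish at $\Delta$, and hence at $Z$. Let $F$ be the symmetric bilinear form of a quadric in $\I^K(H)$. By \eqref{eq:join}, $F(\xi^{\otimes l},\eta^{\otimes l'})=0$ for all $(\xi,\eta)\in\Xi$. So Lemma~\ref{lem:pairs}(a) gives $F(\Delta,\Delta)=F(\Delta,Z^0)=0$. Since $F(Z^0,Z^0)=0$, we get $F(Z,Z)=0$.

\emph{Binomials.} Let $f\in\I^K(H)$ be a binomial. Suppose first that $\phi_H$ kills its terms. Then each term contains a variable killed by $\phi_H$. That variable is not $\kappa_\alpha$ and vanishes at $Z^0$, so it vanishes at $Z$. Otherwise $f=\mu-c\mu'$ with $\phi_H(\mu)=c\,\phi_H(\mu')\ne0$. Both sides are products of linear forms in the factorial ring $\CC(\lambda)[\omega]$. By Lemma~\ref{lem:pairs}(b), $\kappa_\alpha$ has the same exponent in $\mu$ and in $\mu'$. So $f$ is a power of $\kappa_\alpha$ times an element $f'\in\I^K(H)$ that does not involve $\kappa_\alpha$, and $f'(Z)=f'(Z^0)=0$.

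\emph{The point $Z$ is not in $\V^K(G)$.} For $|\gamma|=k-2$, let $T_\gamma$ be the matrix $(\kappa_{\gamma+x+y})_{x,y\in V}$. On the model of $G$, the matrices $S$ and $T_\gamma$ all have the form $B^TDB$ with $D$ diagonal. Therefore
\[
T_\gamma\adj(S)\,T_\delta=T_\delta\adj(S)\,T_\gamma
\]
holds on $\V^K(G)$. Let $\gamma$ consist of copies of $j$, and $\delta$ of copies of $i$. At $Z$ we have $S=I$. The matrices $T_\gamma$ and $T_\delta$ are supported on the rows and columns $i,j$, where they equal
\[
\begin{pmatrix}0&2\\2&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\0&x\end{pmatrix}.
\]
Here $x=2$ if $k=3$, and $x=0$ otherwise. These two matrices do not commute.
\end{proof}

Theorem~\ref{th:main} now follows from Lemma~\ref{lem:unique} and Theorems~\ref{th:GB} and~\ref{th:converse}. The defining ideal of a Koszul algebra is generated in degree at most two, so we also obtain the following.

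\begin{corollary}\label{cor:equiv}
Let $K$ contain $2$ and some $k\ge3$. For a directed graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] every cycle of $G$ has at least three sources;
\item[(ii)] $\I^K(G)$ is generated by binomials;
\item[(iii)] $\I^K(G)$ is generated in degree at most two;
\item[(iv)] $\I^K(G)$ has a Gr\"obner basis of degree at most two;
\item[(v)] $\CC[\kappa]/\I^K(G)$ is Koszul.
\end{enumerate}
\end{corollary}

An order $k\ge3$ is needed, since a complete DAG has $\I^{\{2\}}(G)=0$. The Gaussian classification problem of \cite{MS} is therefore different, and we do not settle it.

\section{Latent Variables}\label{sec:latent}

Let $G$ be a DAG and let $O\subseteq V$ be the set of observed vertices. The ideal of the observed cumulants is
\[
\I_O^K(G)=\I^K(G)\cap\CC[\kappa_\alpha:\alpha\subseteq O].
\]
For polytrees and $K=\{2,3\}$, generators are given in \cite[Proposition 5.4]{ADGHR} under the hypothesis that no edge points from an observed vertex to a hidden one. That proof, like the one in \cite[Section 6]{Sul}, uses a grading. A finer grading makes the hypothesis unnecessary.

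Give $\kappa_\alpha$ the \emph{multidegree} in $\NN^V\times\NN^K$ that records the multiset $\alpha$ and its order. The substitution
\begin{equation}\label{eq:scaling}
\lambda_{uv}\mapsto c_v\lambda_{uv}/c_u,\qquad\omega_u^{(k)}\mapsto d_kc_u^k\,\omega_u^{(k)}
\end{equation}
multiplies $b_{ui}$ by $c_i/c_u$, and it multiplies $\kappa_\alpha$ by $d_{|\alpha|}c^\alpha$. Hence $\I^K(G)$ is multihomogeneous.

\begin{lemma}\label{lem:retract}
\begin{enumerate}
\item[(a)] Given a multihomogeneous Gr\"obner basis of $\I^K(G)$, its elements that involve only observed indices form a Gr\"obner basis of $\I_O^K(G)$.
\item[(b)] If $\I_O^K(G)$ is generated by binomials and polynomials of degree at most two, then so is $\I_{O'}^{K'}(G)$ for all $O'\subseteq O$ and $K'\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The leading monomial of a nonzero $f\in\I_O^K(G)$ is divisible by that of a basis element $g$. The multidegree of $g$ then involves no hidden vertex, so no term of $g$ does.

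(b) Set to zero all variables $\kappa_\alpha$ with $\alpha\not\subseteq O'$ or $|\alpha|\notin K'$. This either fixes or kills each multihomogeneous polynomial, so it maps $\I_O^K(G)$ onto $\I_{O'}^{K'}(G)$. It preserves both kinds of generators.
\end{proof}

\begin{corollary}\label{cor:latent}
Let $G$ be trek-unique and let $O\subseteq V$ be arbitrary. The vanishing variables and the $2$-minors of trek-matrices that involve only indices in $O$ form a Gr\"obner basis of $\I_O^K(G)$ with squarefree initial ideal. The quotient ring is normal, Cohen--Macaulay and Koszul.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:GB} with Lemma~\ref{lem:retract}(a). The ring properties follow as in the proof of that theorem.
\end{proof}

Hiding vertices can make a model toric even if $G$ is not trek-unique. The next definition captures when this happens in all orders.

\begin{definition}
Two distinct vertices $i,j$ are \emph{doubly linked} if there are two vertex-disjoint directed paths that start in $\An(i)\cap\An(j)$ and end in $i$ and in $j$. Paths of length zero are allowed.
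\end{definition}

\begin{theorem}\label{th:latent}
Let $G$ be a DAG and $O\subseteq V$.
\begin{enumerate}
\item[(a)] If no two vertices of $O$ are doubly linked, there is a trek-unique graph $G'$, whose vertex set contains $O$, such that $\I_O^K(G)=\I_O^K(G')$ for every $K$. In particular, Corollary~\ref{cor:latent} describes this ideal.
\item[(b)] If two vertices of $O$ are doubly linked and $K$ contains some $k\ge2|V|$, then $\I_O^K(G)$ is not generated by binomials and polynomials of degree at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $O(x)=O\cap\De(x)$. We may delete the vertices with $O(x)=\emptyset$. Call $t$ \emph{essential} if $O(c)\ne O(t)$ for all $c\in\ch(t)$. Observed vertices are essential.

Let $i,j\in O$ have a common ancestor. Then some vertex $m_{ij}$ lies on every directed path from $\An(i)\cap\An(j)$ to $i$ or to $j$. For $i\ne j$ this is Menger's theorem, and for $i=j$ we take $m_{ii}=i$. The vertex $m_{ij}$ is itself a common ancestor of $i$ and $j$. None of its children is a common ancestor, so it is essential.

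\smallskip
\emph{Claim. If $t$ is essential, $O(x)\supseteq O(t)$ and $i\in O(t)$, then every directed path from $x$ to $i$ passes through $t$.}

Fix a path from $t$ to $i$. It contains $m_{ij}$ for every $j\in O(t)$. The first of these vertices on the path is an ancestor of all of $O(t)$, so it equals $t$ because $t$ is essential. Thus $t=m_{ij}$ for some $j\in O(t)$. Since $x\in\An(i)\cap\An(j)$, the claim follows.

\smallskip
For each vertex $x$ there is an essential vertex $\bar x$ with $O(\bar x)=O(x)$, found by walking down from $x$. By the claim it is unique, and $b_{xi}=b_{x\bar x}b_{\bar xi}$ for all $i\in O$. Let $G'$ be the Hasse diagram of the ancestor relation on the essential vertices. If $s$ is essential and $i\in O(s)$, the claim shows that every path from $s$ to $i$ in $G$ visits all essential vertices in $\De(s)\cap\An(i)$. So these vertices form the unique path from $s$ to $i$ in $G'$, and $b_{si}$ is the product of the $b_{tt'}$ over the edges $t\to t'$ of that path. Hence $\phi_G=\sigma\circ\phi_{G'}$ on the observed variables, where
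\[
\sigma(\lambda_{st})=b_{st},\qquad\sigma(\omega_t^{(k)})=\sum_{x\,:\,\bar x=t}\omega_x^{(k)}b_{xt}^k .
\]

We show that $\sigma$ is injective. For each edge $s\to t$ of $G'$, choose a path from $s$ to $t$ in $G$, and let $s\to x$ be its first edge. Then $\bar x$ is a proper descendant of $s$, and by the claim it is an ancestor of $t$. So $\bar x=t$. Suppose that $s'\to t'$ is an edge of $G'$ and that a path from $s'$ to $t'$ in $G$ uses $s\to x$. This path has no essential interior vertex, so $s'=s$, and then $t'=\bar x=t$. Thus $\lambda_{sx}$ occurs in $b_{st}$ and in no other $b_{s't'}$. These variables $\lambda_{sx}$, together with the $\omega_t^{(k)}$ for essential $t$, select a triangular submatrix of the Jacobian of $\sigma$ with nonzero diagonal. So $\sigma$ is injective, and $\I_O^K(G)=\I_O^K(G')$.

It remains to see that $G'$ is trek-unique. It is acyclic. Every directed path in $G'$ extends to one that ends in $O$, so directed paths are unique and no cycle has exactly one source. Suppose that a cycle has sources $u,w$ and sinks $s,t$. Pick $i\in O(s)$ and $j\in O(t)$. The paths in $G'$ from $u$ to $i$ and from $u$ to $j$ begin with different edges, so they share only $u$. Both contain the essential vertex $m_{ij}$, so $m_{ij}=u$. In the same way $m_{ij}=w$, a contradiction.

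\medskip
(b) Let $i,j\in O$ be doubly linked by paths from $u$ to $i$ and from $w$ to $j$. By Lemma~\ref{lem:retract}(b), it suffices to show that $J=\I_{\{i,j\}}^{\{k\}}(G)$ is nonzero but contains no nonzero binomial and no nonzero polynomial of degree at most two.

Let $\chi_a$ be the cumulant with $a$ copies of $i$ and $k-a$ copies of $j$. For a common ancestor $v$ put $\tau_v=b_{vi}/b_{vj}$ and $x_v=\omega_v^{(k)}b_{vj}^k$. For $0<a<k$ we have $\chi_a=\sum_vx_v\tau_v^a$, with at most $|V|-1$ summands. Since $k-1>2(|V|-1)$, these $\chi_a$ are algebraically dependent. So $J\ne0$.

If only the edges of the two disjoint paths are kept, then $b_{ui}b_{wj}\ne0=b_{uj}b_{wi}$. So $\tau_u/\tau_w$ is not constant. The scaling \eqref{eq:scaling} multiplies $\tau_u$ and $\tau_w$ by the same arbitrary factor, so they are algebraically independent. Setting all other $\omega$ to zero, we see that $J$ vanishes on
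\[
\chi_a=x_u\tau_u^a+x_w\tau_w^a\qquad(0\le a\le k)
\]
for all values of $x_u,x_w,\tau_u,\tau_w$. These are pairwise nonproportional linear forms in $x_u,x_w$, so they satisfy no binomial relation. A linear form in $J$ vanishes on all vectors $(\tau^a)_a$, and the bilinear form of a quadric in $J$ vanishes on all pairs of them. These vectors span $\CC^{k+1}$, so both forms are zero.
\end{proof}

The bound on $k$ in (b) has to grow linearly with $|V|$. Indeed, for two observed vertices with $r$ independent hidden common parents, a Vandermonde argument shows that the ideal is zero when $\max K\le r+1$.

\section{Cumulant Polytopes}\label{sec:polytopes}

Let $G$ be trek-unique. The \emph{cumulant polytope} $P_G^K$ is the convex hull of the exponent vectors $(z,y)\in\ZZ^{V\times K}\times\ZZ^E$ of the nonzero monomials $\phi_G(\kappa_\alpha)$, written in the variables $a$ and $\lambda$. Its inequalities were found for polytrees in \cite{Sul} for $K=\{2\}$ and in \cite[Theorem 6.3]{ADGHR} for $K=\{3\}$. The normal form of Section~\ref{sec:GB} gives them in general, together with all lattice points of the cone. Define $N_v$ by \eqref{eq:Nv}, and put $n_v=\sum_kz_{v,k}$.

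\begin{theorem}\label{th:polytope}
The exponent vectors of the nonzero images of monomials under $\phi_G$ are exactly the integer solutions of
\begin{equation}\label{eq:cone}
z\ge0,\qquad y\ge0,\qquad\sum_{c\in\ch(v)}y_{vc}\le N_v\ \ (v\in V),\qquad y_{vc}\le N_v-n_v\ \ (v\to c\in E).
\end{equation}
The polytope $P_G^K$ is defined by \eqref{eq:cone} and $\sum_vn_v=1$. It has a regular unimodular flag triangulation, whose simplices are the sets of variables with sorted product.
\end{theorem}

\begin{proof}
The inequalities are necessary. Indeed, $N_v$ counts the legs through $v$, and each of the $n_v$ factors with top $v$ has a leg that avoids the edge $v\to c$.

Given an integer solution, construct the lists $M_v$ and their blocks $M_e$ as in the proof of Lemma~\ref{lem:injective}. This is possible because $N_v-\sum_cy_{vc}\ge0$. For $1\le m\le z_{v,k}$, form a multiset from the $m$-th elements of the blocks $M_{(v,k,1)},\dots,M_{(v,k,k)}$. Number the $n_v$ multisets formed at $v$ first by $k$ and then by $m$. The $p$-th of them has its first element in position $p$ of $M_v$ and its last element in position $N_v-n_v+p$. If it were contained in a branch $\De(c)$, that branch would contain at least $N_v-n_v+1$ elements of $M_v$. But it contains exactly $y_{vc}$ of them. So all these multisets have top $v$.

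Let $\mu$ be the product of the corresponding variables over all $v$. Induction in topological order shows that $M_v$ is the multiset of ends of the legs of $\mu$ through $v$. So $y_{vc}$ legs use the edge $v\to c$, and $\phi_G(\mu)$ has exponent vector $(z,y)$.

A rational solution with $\sum_vn_v=1$ becomes integral after multiplication by some $d\geq1$. It is therefore an average of $d$ exponent vectors of variables. This gives the description of $P_G^K$. Finally, a squarefree initial ideal of a toric ideal is the Stanley--Reisner ideal of a regular unimodular triangulation \cite[Theorem 8.3 and Corollary 8.9]{Stu}. Ours is quadratic, so the triangulation is flag.
\end{proof}

\begin{example}
For the star of Example~\ref{ex:star}, it is shown in \cite[Example 6.5]{ADGHR} that the third-order polytope has no unimodular pulling triangulation. Theorem~\ref{th:polytope} shows that it does have a regular unimodular one.

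We can also count the quadrics for $K=\{2,3\}$. There are $11+31$ variables with top $1$, and the other variables occur in no minor. These $42$ variables have $903$ products of degree two. By \eqref{eq:cone}, the images of the products of orders $k$ and $l$ correspond to multisets of size $k+l$ that contain no leaf more than $k+l-2$ times. There are $\binom{k+l+4}{4}-20$ of these, for a total of $50+106+190=346$. So the ideal has $903-346=557$ minimal generators, in agreement with the computation in \cite[Example 4.1]{ADGHR}.
\end{example}

\section{Arbitrary Acyclic Graphs}\label{sec:general}

Let $G$ be any DAG and let $2\in K$. For $v\in V$, let $R_v$ be the matrix $(\kappa_{\gamma+p})$ with rows indexed by $p\in\pa(v)\cup\{v\}$. Its columns are indexed by the multisets $\gamma$ with $|\gamma|+1\in K$ and $\gamma\not\subseteq\De(v)$. Let $J_G$ be generated by the $(|\pa(v)|+1)$-minors of all the $R_v$.

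For $K=\{2,3\}$, Gigliotti and Robeva \cite{GR} proved that $J_G$ defines the model among the points with positive definite $S$. They conjectured that saturating $J_G$ at the principal minors of $S$ gives the vanishing ideal. We prove this in all orders and with fewer minors. The proof runs their diagonalization argument over a localized ring, in the spirit of \cite{BS}.

\begin{theorem}\label{th:sat}
Let $\delta=\prod_{v\in V}\det S_{\pa(v),\pa(v)}$. Then $\I^K(G)=J_G:\delta^\infty$. The same holds with the product of all principal minors of $S$ in place of $\delta$.
\end{theorem}

\begin{proof}
From $B(I-\Lambda)=I$ and \eqref{eq:param} we get
\[
\phi_G(\kappa_{\gamma+v})-\sum_{p\in\pa(v)}\lambda_{pv}\,\phi_G(\kappa_{\gamma+p})=\omega_v^{(|\gamma|+1)}b_v^\gamma ,
\]
which is zero if $\gamma\not\subseteq\De(v)$. So $J_G\subseteq\I^K(G)$. The ideal $\I^K(G)$ is prime and contains no principal minor of $S$. Hence it contains both saturations, and it remains to show that $\I^K(G)\subseteq J_G:\delta^\infty$.

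We work in the ring $Q=(\CC[\kappa]/J_G)[\delta^{-1}]$. Define a matrix $\hat\Lambda$ over $Q$, supported on $E$, by
\[
(\hat\lambda_{pv})_{p\in\pa(v)}=S_{\pa(v),\pa(v)}^{-1}S_{\pa(v),v}.
\]
Apply the Schur complement formula to the minor of $R_v$ on the columns $\pa(v)$ and $\gamma$. It gives
\begin{equation}\label{eq:regress}
\kappa_{\gamma+v}-\sum_{p\in\pa(v)}\hat\lambda_{pv}\kappa_{\gamma+p}=0\quad\text{in $Q$, whenever }\gamma\not\subseteq\De(v).
\end{equation}
For $k\in K$ consider the symmetric tensor
\[
\hat\Omega_{v_1\dots v_k}=\sum_{x_1,\dots,x_k}\kappa_{x_1\dots x_k}\prod_{r=1}^k(I-\hat\Lambda)_{x_rv_r}.
\]
If the $v_r$ are not all equal, we may assume that $v_1>v_2$. Only terms with $x_2\le v_2$ contribute, and then $x_2\notin\De(v_1)$. So the sum over $x_1$ vanishes by \eqref{eq:regress}. Thus $\hat\Omega$ is diagonal, with diagonal entries $\hat\omega_u^{(k)}$, say.

Inverting $I-\hat\Lambda$ shows that \eqref{eq:param} holds in $Q$ with the parameters $\hat\lambda$ and $\hat\omega$. Therefore every $f\in\ker\phi_G$ is zero in $Q$, which means that $f\in J_G:\delta^\infty$.
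\end{proof}

One would like to have generators without saturation. The examples in \cite[Section 7]{ADGHR} suggest trying the minors of matrices of the form $(\kappa_{\beta+\gamma})_{\beta,\gamma}$, whose rows and columns are labeled by possibly empty multisets. We call these \emph{catalecticant minors}. For covariances, the pentad of factor analysis \cite{DSS} is a known obstruction. We close by showing that third moments bring further obstructions.

Let $G_{r,\ell}$ have $r$ sources, $\ell$ sinks labeled by $[\ell]=\{1,\dots,\ell\}$, and an edge from each source to each sink. Fix $k\in K$. Let $\mathfrak s_{r,m}$ be the ideal of polynomials in the entries of a symmetric tensor that vanish on all $\sum_{h=1}^r\xi_h^{\otimes k}$ with $\xi_h\in\CC^m$. This is the ideal of the $r$-th secant variety of a Veronese variety, and its generators are not known in general \cite{LO}.

Call a multihomogeneous polynomial \emph{multilinear} if it involves only variables of order $k$ indexed by sinks, and no sink occurs twice in a term. For a map $\theta\colon[\ell]\to[m]$, let $\theta_*$ be the substitution that applies $\theta$ to all indices.

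\begin{proposition}\label{prop:secant}
Let $\mathcal F$ be a set of multihomogeneous generators of $\I^K(G_{r,\ell})$. Consider the polynomials $\theta_*f$, for multilinear $f\in\mathcal F$ and $\theta\colon[\ell]\to[m]$. They generate a subideal of $\mathfrak s_{r,m}$ that agrees with $\mathfrak s_{r,m}$ in all degrees $d\le\ell/k$.
\end{proposition}

\begin{proof}
The error terms of the sinks contribute only to diagonal entries. So a multilinear polynomial lies in $\I^K(G_{r,\ell})$ if and only if it lies in $\mathfrak s_{r,\ell}$. Linear maps preserve sums of $r$ powers, so $\theta_*\mathfrak s_{r,\ell}\subseteq\mathfrak s_{r,m}$.

For the converse we use polarization. The ideal $\mathfrak s_{r,m}$ is multihomogeneous. Let $g\in\mathfrak s_{r,m}$ have degree $d\le\ell/k$, and let each index $a$ occur $\nu_a$ times in every term. Choose $\theta$ so that the sets $U_a=\theta^{-1}(a)\cap[kd]$ have sizes $\nu_a$. In $g$, replace the entry with indices $a_1,\dots,a_k$ by the sum of all $\kappa_{i_1\dots i_k}$ with $i_s\in U_{a_s}$. This substitution comes from a linear map $\CC^\ell\to\CC^m$, so the result lies in $\mathfrak s_{r,\ell}$.

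Let $\tilde g$ be the component of the result in which each element of $[kd]$ occurs once. Then $\tilde g\in\I^K(G_{r,\ell})$ and $\theta_*\tilde g=(\prod_a\nu_a!)\,g$. Write $\tilde g=\sum_fq_ff$ with $f\in\mathcal F$ and with all summands of the multidegree of $\tilde g$. Every $f$ and $q_f$ that occurs is multilinear, and we apply $\theta_*$.
\end{proof}

\begin{corollary}
The ideal $\I^{\{2,3\}}(G_{3,12})$ is not generated by catalecticant minors.
\end{corollary}

\begin{proof}
Take $k=r=m=3$. All terms in the expansion of a catalecticant minor have the same indices and the same number of factors. Since the orders are $2$ and $3$, they have the same multidegree.

Consider a nonzero multilinear minor of size $d$ in the ideal. All its entries have order three. No multilinear variable lies in the ideal, so $d\ge2$. After transposing, the rows are therefore labeled by single sinks and the columns by pairs of sinks, and all labels are disjoint. Let $\xi_p$ be the indicator vector of the labels of row $p$ and column $p$. At $\sum_{p=1}^d\xi_p^{\otimes3}$ the matrix is the identity, so $d\ge4$. Every $\theta\colon[12]\to[3]$ then makes two rows equal, so $\theta_*$ kills the minor.

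If catalecticant minors generated the ideal, Proposition~\ref{prop:secant} would show that $\mathfrak s_{3,3}$ contains no nonzero quartic. But the Aronhold invariant is a nonzero quartic that vanishes on all sums of three cubes of ternary linear forms \cite{LO}.
\end{proof}

Generators for all DAGs would thus give generators for all secant varieties of Veronese varieties. It remains open to find them for restricted classes beyond Theorem~\ref{th:main}, such as graphs with a single cycle.

\end{document}
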